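# The Asymptotic Value of the Linear Programming Bound on $k$-Uniform States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard obstruction to $k$-uniform states in $(\mathbb C^q)^{\otimes n}$ is a linear program on their weight and shadow enumerators. We determine its asymptotic strength in every local dimension $q$.

- First, the largest feasible $k$ is $(\theta_q+o(1))n$, where $\theta_q$ is given by a boundary value problem in the plane. Hence every $k$-uniform state has $k\le(\theta_q+o(1))n$, and the program can prove nothing stronger.
- Second, $\theta_q$ is at most an explicit series $\delta_q$, with equality exactly when $q\ge6$. For example, $\theta_4<0.4414$ and $\theta_5<0.4616$, against the values $0.479$ and $0.487$ of Ning *et al.*
- Finally, for qubits $0.300<\theta_2<0.303$. Without the shadow inequalities, no bound below $1-\ln2=0.3068\ldots$ can be obtained from the program.

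## I. Introduction

A pure state in $(\mathbb C^q)^{\otimes n}$ is $k$-uniform if its reduction to any $k$ parties is maximally mixed. Such a state is the same as a pure $((n,1,k+1))_q$ quantum code [2], and it requires $k\le n/2$. We ask how large $k/n$ can be when $q$ is fixed and $n$ grows.

The shadow enumerator gives the asymptotic bounds $1/3$ for $q=2$ [3] and $3/7$ for $q=3$ [5]. Ning, Shi, Luo and Zhang [1] obtained constants below $1/2$ for $4\le q\le9$ from a dual solution with two nonzero entries, and asked for better dual solutions. Zeng and Zhang [6] proved the conjecture of [1] on states of fixed defect, and lowered these constants to $q^2/(2q^2+2)$ for even $n$. Earlier work of Rains [7] gives $(1-q^{-2})/2$ in general and $(3-\sqrt3)/4$ for qubits. Further bounds come from Delsarte's method [8], [9], with recent improvements for quantum codes in [10].

The closest work to ours is that of Salmon [11]. Following a Euclidean result in [13], he showed that Delsarte's bound for classical binary codes of rate $1/2$ is exactly $1/2-1/\pi$. He later treated all rates through an obstacle problem [12]. We know of no corresponding result for alphabets of size $q^2$, or for a program with shadow constraints.

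Our contributions are as follows.

1. We find the exact asymptotic value $\theta_q$ of the full program, shadow inequalities included, for every $q\ge2$.
2. We evaluate it for $q\ge6$. It equals $\frac12-q^{-2}+O(q^{-4})$, so the gap from $1/2$ is about twice that in [6], [7].
3. For $q\le5$, we show that $\theta_q$ is strictly smaller than every bound obtainable from the MacWilliams identity and nonnegativity alone. For qubits we obtain $k\le0.303n$ for large $n$.

Our feasibility proof adapts the idea of [11], which combines a harmonic majorant with Cauchy's estimate. The shadow inequalities force us to use three coupled majorants. Our infeasibility proof takes a different route from [11] and rests on Hörmander's $\bar\partial$ method [14].

Section II sets up the program. Section III states the main theorem and reduces it to the existence of three subharmonic functions, which Section IV constructs. Section V concludes. No computer calculation is used.

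## II. Preliminary

### A. Quantum Enumerators

Let $A(X,Y)=\sum_iA_iX^{n-i}Y^i$, $A'$ and $S$ be the weight, unitary and shadow enumerators of a $k$-uniform state. They satisfy [1], [4]

$$A_0=1,\qquad A_1=\dots=A_k=0,\qquad A_i\ge0,\tag{1}$$

$$A(X,Y)=A'(X-Y,qY),\qquad A'(X,Y)=A'(Y,X),\tag{2}$$

$$S(X,Y)=A'(X+Y,Y-X)\ \text{ has nonnegative coefficients}.\tag{3}$$

Let $k_q(n)$ be the largest $k$ for which (1)–(3) have a real solution. The program of [1] is equivalent to (1)–(2), because its lower bounds on $A'_i$ follow from $A_j\ge0$.

### B. The Linear Program as a Functional

Let $\mathcal P_n$ be the space of polynomials in $s$ of degree at most $n$, and write $p^*(s)=p(-s)$. Put

$$x=\frac{q+1-(q-1)s}{2},\qquad y=\frac{1+s}{2},\qquad z=\frac yx .$$

Then $qx^*=x+(q^2-1)y$. At $s=1$ we have $x=y=1$, and at $s=-1$ we have $x=q$, $y=0$.

Define a linear functional $\Lambda$ on $\mathcal P_n$ by $A'(X,Y)=q^{-n}\Lambda\big((Xx+Yx^*)^n\big)$. Substitution gives

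$$A=q^{-n}\Lambda\big((Xx+(q^2-1)Yy)^n\big),\qquad S=q^{-n}\Lambda\big(((q+1)Y-(q-1)sX)^n\big).$$

Set $a_w=\Lambda(x^{n-w}y^w)$ and $b_j=\Lambda(s^j)$. Then (1)–(3) are equivalent to

$$\Lambda(p^*)=\Lambda(p),\qquad a_0=q^n,\qquad a_1=\dots=a_k=0,\qquad a_w\ge0,\qquad b_j\ge0.\tag{4}$$

The condition $b_j\ge0$ is the shadow constraint.

On the Riemann sphere consider the closed discs
$$D_1=\{|z|\ge1\},\qquad D_2=-D_1,\qquad D_3=\{|s|\le1\},$$
with boundary circles $C_1,C_2,C_3$. Let $\Pi=\{\operatorname{Re}s>0\}$. For $q\ge3$, $D_1$ is the disc with diameter $[1,\frac{q+2}{q-2}]$. For $q=2$, it is $\{\operatorname{Re}s\ge1\}\cup\{\infty\}$. "The axis" means the imaginary axis together with $\infty$.

Put $M=\max(1,a_1,\dots,a_n)$. For $p=\sum_wp_wx^{n-w}y^w$ we have $\Lambda(p)=p(-1)+\sum_{w\ge1}a_wp_w$. Cauchy's estimate and evenness give

$$|\Lambda(p)-p(-1)|\le nM\max_{C_1}\left|\frac p{y^n}\right|,\qquad |\Lambda(p)-p(1)|\le nM\max_{C_2}\left|\frac p{y^{*n}}\right|.\tag{5}$$

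### C. Weights

A *weight* is a function $\psi$ such that $\psi-\frac12\log(1+|s|^2)$ is Hölder continuous on the sphere. A *section* is a function $f(s)$ for which $s^{-n}f$ is defined at $\infty$.

Under a change of coordinate $s=(as'+b)/(cs'+d)$, we multiply sections by $(cs'+d)^n$ and add $\log|cs'+d|$ to weights. The words holomorphic, harmonic, subharmonic and Lipschitz then make sense on the whole sphere. The holomorphic sections are exactly $\mathcal P_n$. Put $\|f\|_\psi=\sup|f|e^{-n\psi}$, and measure $\bar\partial f$ likewise using the spherical metric.

Three subharmonic weights are *admissible* if they agree on a finite set $\Sigma$, and near each point outside $\Sigma$ one of them is the maximum of the other two.

Besides basic potential theory, we use two published results.

- **Hörmander's estimate** [14, Theorem 4.4.2]. If $\varphi$ is subharmonic on a disc, then $\bar\partial E=\sigma$ has a solution there with $\int|E|^2e^{-\varphi}\le C\int|\sigma|^2e^{-\varphi}$. The constant $C$ depends only on the disc.
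- **Signorini regularity** [15], [16, Chapter 9]. Suppose $g$ minimizes the Dirichlet integral in a half-disc, with given values on the arc and subject to $g\ge0$ on the diameter. Then $g$ is $C^1$ up to the open diameter. There $\partial g\le0$ and $g\,\partial g=0$, where $\partial$ is the inward normal derivative.

## III. The Asymptotic Bound

Let $U_{-1}=0$, $U_0=1$ and $U_{j+1}=qU_j-U_{j-1}$. Define

$$\delta_q=\frac12-\frac1q\sum_{j\ge0}\frac{(-1)^j}{U_jU_{j+1}}=\frac12-\frac1{q^2}+\frac1{q^2(q^2-1)}-\cdots.\tag{6}$$

In particular, $\delta_2=1-\ln2$.

**Theorem III.1.** *For each $q\ge2$, the ratio $k_q(n)/n$ converges to the number $\theta_q$ defined in (7) below. Hence a $k$-uniform state in $(\mathbb C^q)^{\otimes n}$ has $k\le(\theta_q+o(1))n$. Moreover:*

1. *$\theta_q=\delta_q$ for $q\ge6$.*
2. *$\theta_q<\delta_q$ for $2\le q\le5$.*
3. *$0.300<\theta_2<0.303$.*
4. *For every $q\ge2$ and $\lambda<\delta_q$, the constraints (1)–(2) are feasible whenever $k\le\lambda n$ and $n$ is large.*

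**Table I. Asymptotic upper bounds on $k/n$**

| $q$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| [1] | – | – | .479 | .487 | .491 | .494 | .495 | .496 |
| [6], even $n$ | – | – | .471 | .481 | .486 | .490 | .492 | .494 |
| [7]; [5] for $q=3$ | .3170 | .4286 | .4688 | .4800 | .4862 | .4898 | .4922 | .4939 |
| Theorem III.1 | **.3030** | **.4011** | **.4414** | **.4616** | **.4730** | **.4801** | **.4847** | **.4879** |

For $q\ge3$, the last row is $\delta_q$ rounded up. Delsarte-type bounds can improve on the first three rows, but by part 4 they cannot go below $\delta_q$.

Every state in a pure code of distance $d$ is $(d-1)$-uniform. So the theorem also bounds the relative distance of pure quantum codes of any dimension, and of additive self-dual codes over $\mathbb F_4$.

The proof rests on the following proposition, which is proved in Section IV.

**Proposition III.2.** *There are admissible Lipschitz weights $\psi_1,\psi_2,\psi_3$, invariant under complex conjugation, with $\psi_2=\psi_1^*$ and $\psi_3=\psi_3^*$, such that the following hold. Here $h=\psi_1-\log|x|$, regarded as a function of $z$.*

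- **(W1)** *$\psi_1=\log|y|$ on $D_1$, and $\psi_3=0$ on $D_3$.*
- **(W2)** *$\Sigma$ lies on the axis. Near each point outside $\Sigma$, there is a labelling with $\psi_l=\max(\psi_i,\psi_j)$ in which $\psi_i$ is harmonic off $C_i$ and $\psi_j$ is harmonic off $C_j$. On $\Pi$ this holds with $l=2$.*
- **(W3)** *$h(z)\le h(|z|)\le0$ for $|z|\le1$, and $\psi_3(s)\le\psi_3(|s|)$ for all $s$.*
- **(W4)** *$h$ is harmonic just inside $|z|=1$, and its radial derivative from inside is less than $1$ on the whole circle.*
- **(W5)** *If $q=2$, then $\psi_3\ge\psi_1$ near $s=\infty$, and $\psi_3>\psi_1$ on $D_1\setminus\{1,\infty\}$.*

Note that $\psi_1(-1)=\psi_2(1)=0$. We define

$$\theta_q=h'(1^-).\tag{7}$$

The next two lemmas are proved in Appendices A and B.

**Lemma III.3.** *Let $(\psi_i)$ be any admissible weights, and let $\gamma>0$. Suppose smooth sections $f_i$, depending on $n$, satisfy $f_1+f_2+f_3=0$ and $\|\bar\partial f_i\|_{\psi_i}\le e^{-\gamma n}$. Then there are $P_i\in\mathcal P_n$ with $P_1+P_2+P_3=0$ and $\|P_i-f_i\|_{\psi_i}\le e^{-\gamma n+o(n)}$.*

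**Lemma III.4.** *Let $(\psi_i)$ be as in Proposition III.2. If $P_i\in\mathcal P_n$ have sum zero and $|P_i|\le e^{n\psi_i}$ on $C_i$, then $\|P_i\|_{\psi_i}\le e^{o(n)}$.*

Below, $\gamma$ is a positive constant independent of $n$, which may decrease from line to line. We write $\xi=\alpha+i\beta$ and use

$$\log\left|\frac{(1+e^\xi)^2}{4e^\xi}\right|=\frac{\alpha^2-\beta^2}4+O(|\xi|^4).\tag{8}$$

### A. A Proof of Infeasibility Above $\theta_q$

Let $\Lambda$ satisfy (4) along a sequence of lengths $n$. We first show that $M$ also controls the shadow coefficients.

**Lemma III.5.** *For $i=1,2,3$ and all $p\in\mathcal P_n$, we have $|\Lambda(p)|\le e^{o(n)}M\|p\|_{\psi_i}$.*

*Proof.* The cases $i=1,2$ follow from (5). For $i=3$, fix a small $\varepsilon>0$ and use the admissible weights
$$\phi_i=(1-\varepsilon)\psi_i+2\varepsilon\log\frac{1+|s|^{1/2}}2=\psi_i+O(\varepsilon).$$

Let $\mu_j$ be the minimum of $e^{n\phi_3(r)}r^{-j}$, attained at $r_j\in[0,\infty]$. For a section $f$, let $[f]_j$ be its $j$th Laurent coefficient on $|s|=r_j$. For $j=0$ and $j=n$, this means its value at $0$ and at $\infty$. By (W3),
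$$|[f]_j|\le\mu_j\|f\|_{\phi_3}.$$

Since $\Lambda(p)=\sum_jb_j[p]_j$, it suffices to prove that $M':=\max_jb_j\mu_j\le e^{O(\varepsilon n)}M$. Let $j$ attain this maximum. Pass to a subsequence on which $j/n\to\tau$ and $r_j\to r\in[0,\infty]$.

We will construct a smooth section $f$ with the following properties:

- (i) For both $\phi_2$ and $\phi_3$, $\|f\|\le e^{o(n)}$ and $\|\bar\partial f\|\le e^{-\gamma n}$.
- (ii) $\operatorname{Re}[f]_i\ge-\mu_ie^{-\gamma n}$ for all $i$, and $\operatorname{Re}[f]_j\ge\mu_je^{-o(n)}$.

Given $f$, apply Lemma III.3 to $(0,-f,f)$. By (ii) and $b_i\ge0$, we get $\operatorname{Re}\Lambda(P_3)\ge M'e^{-o(n)}$. On the other hand, the cases $i=1,2$ give
$$|\Lambda(P_3)|=|\Lambda(P_1)+\Lambda(P_2)|\le e^{O(\varepsilon n)}M,$$
as required.

*Case $0<r<\infty$.* The point $r$ minimizes $\phi_3(r)-\tau\log r$, and $\mu_jr^j=e^{n\phi_3(r)+o(n)}$.

If $r\ne1$, then $\psi_3$ is harmonic near $r$. Its quadratic term in $\xi=\log(s/r)$ is therefore a multiple of $\alpha^2-\beta^2$, and the multiple is nonnegative by (W3). If $r=1$, Schwarz reflection gives $\psi_3=\max(0,\tau_0\alpha)+O(|\xi|^3)$ for some $\tau_0\ge0$. The term added in $\phi_3$ is strictly convex in $\alpha$. So in either case there are $c\ge0$ and $c'>0$ with
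$$\phi_3(re^\xi)-\phi_3(r)-\tau\alpha\ge c(\alpha^2-\beta^2)+c'\alpha^2-O(|\xi|^3).$$

Put $m=\lfloor(4c+2c')n\rfloor$ and
$$F=\mu_js^j\left(\frac{(1+s/r)^2}{4s/r}\right)^m.$$
By (8), for a small fixed $\eta$ we have $|F|\le e^{n(\phi_3-c'|\xi|^2/4)+o(n)}$ on $|\xi|\le2\eta$.

Let $f=\chi F$, where the cutoff $\chi$ equals $1$ on $|\xi|\le\eta$ and is supported in $|\xi|\le2\eta$. Since $\phi_2\ge\phi_3$ on $\Pi$, (i) holds.

For (ii), circles missing the support contribute zero. On a circle $|s|=r_i$ meeting it, $|F|$ decreases with $|\beta|$, so $|F-f|\le e^{n(\phi_3(r_i)-\gamma)}$. The Laurent coefficients of $F$ are nonnegative, and the $j$th is at least $\mu_j/(2m+1)$. This proves (ii).

*Case $r=0$.* Minimality forces $\tau=0$ and $\mu_j=e^{n\phi_3(0)+o(n)}$. The $\psi_i$ are Lipschitz, and $\psi_2(0)\ge\psi_3(0)$ by (W2). Hence the term $|s|^{1/2}$ makes both $\phi_2$ and $\phi_3$ exceed $\phi_3(0)$ on a small punctured disc. Take $f=\chi\mu_js^j$, with a radial cutoff supported in that disc and equal to $1$ near $0$. Then $[f]_j=\mu_j$, and all other $[f]_i$ vanish.

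*Case $r=\infty$.* The same argument applies in the coordinate $1/s$, with $n-j$ in place of $j$. ∎

Next we test $\Lambda$ on the polynomials
$$F=x^nz^\ell\left(\frac{1+z}2\right)^{2m},\qquad 1\le\ell\le n-2m,$$
for which

$$\Lambda(F)=4^{-m}\sum_i\binom{2m}ia_{\ell+i}.\tag{9}$$

**Lemma III.6.** *Suppose $m/n\to\kappa>0$.*

*(a) If $(\ell+m)/n\to\tau\in(\theta_q,1)$, then $|\Lambda(F)-1|\le Me^{-\gamma n}$.*

*(b) If $(\ell+2m)/n\to1$ and $\kappa$ is small, then $|\Lambda(F)-1|\le Me^{o(n)}(e^{-\gamma n}+16^{-m})$, with $\gamma$ independent of $\kappa$.*

*Proof.* (a) By Schwarz reflection, $h(e^\xi)=\max(\theta_q\alpha,\alpha)+O(|\xi|^3)$. Hence
$$h(e^\xi)-\tau\alpha-\kappa\log\left|\frac{(1+e^\xi)^2}{4e^\xi}\right|>0$$
for small $\xi\ne0$, by (8). Take a cutoff $\chi$ equal to $1$ near $s=1$ and with small support. Since $\psi_2\ge\psi_1$ there, Lemma III.3 applies to $(\chi F,-\chi F,0)$.

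The section $(1-\chi)F$ vanishes at $s=-1$ and is exponentially small on $C_1$. The section $\chi F$ vanishes on $C_2$ and equals $1$ at $s=1$. By (5) and Lemma III.5, up to errors $Me^{-\gamma n}$,
$$\Lambda(P_1)=\Lambda(F),\qquad\Lambda(P_2)=-1,\qquad\Lambda(P_3)=0.$$
The three left-hand sides add up to zero, which proves (a).

(b) For $q\ge3$, put $\chi_0=1$. For $q=2$, use (W5) to choose a neighbourhood $O$ of $s=\infty$ on which $\psi_3\ge\psi_1$ and $|1+z|\le\frac12$. Let $\chi_0$ be a cutoff that vanishes near $\infty$ and equals $1$ outside a compact subset of $O$.

Let $\chi$ equal $1$ on $|z|\ge1-\eta$ and vanish on $|z|\le1-2\eta$. By (W2), (W4) and (W5), we can fix $\eta$ so small that:

- $\operatorname{supp}(\chi\chi_0)\subset\Pi$;
- $\psi_2=\psi_3\ge\psi_1+\gamma$ on $\operatorname{supp}(\chi\bar\partial\chi_0)$;
- $h\ge\theta'\log|z|$ on $1-2\eta\le|z|\le1$, for some $\theta'<1$.

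Take $\kappa\le(1-\theta')/4$. Then $|F|e^{-n\psi_1}$ is at most $1$ on $\operatorname{supp}\chi$, at most $e^{-\gamma n}$ on $\operatorname{supp}\bar\partial\chi$, and at most $16^{-m}$ on $O\cap\operatorname{supp}\chi$.

Lemma III.3 therefore applies to
$$\big(\chi F,\ -\chi\chi_0F,\ -\chi(1-\chi_0)F\big).$$
The third component has $\psi_3$-norm at most $16^{-m}$. We conclude as in (a). ∎

Now suppose $k\ge\lambda n$ along the sequence, with $\lambda>\theta_q$. We claim that $M=e^{o(n)}$. We may assume $M=a_w$ and $w/n\to\tau\ge\lambda$.

If $\tau<1$, apply (a) with $\ell=w-m$ and small $\kappa$. By (9), $M/(2m+1)\le1+Me^{-\gamma n}$, so $M=O(n)$.

If $\tau=1$, apply (b) with $\ell=w-2m$ and $\kappa\log4<\gamma$. Then
$$4^{-m}M\le1+Me^{o(n)}(e^{-\gamma n}+16^{-m}),$$
so $M\le2\cdot4^m$ for large $n$. As $\kappa$ is arbitrarily small, the claim follows.

Finally, apply (a) with $\theta_q<\tau<\lambda$ and $\kappa$ so small that $\ell+2m\le k$. By (9), $\Lambda(F)=0$, so $1\le Me^{-\gamma n}$. This contradicts the claim. Hence $\limsup k_q(n)/n\le\theta_q$.

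### B. A Proof of Feasibility Below $\theta_q$

Let $k\le\lambda n$ with $\lambda<\theta_q$, and suppose (4) is infeasible. By Farkas' lemma there are a real polynomial $p=\sum_wp_wx^{n-w}y^w$ and an even polynomial $G\in\mathcal P_n$ with nonnegative coefficients such that
$$p+p^*+G=0,\qquad p_0>0,\qquad p_w\ge0\quad(w>k).$$

Put $T=\sum_{w=1}^k|p_w|$. Evaluation at $s=1$ gives
$$(1+q^n)p_0+\sum_{w>k}p_w+G(1)\le T.$$
Thus $T>0$, $|p|\le2T|y|^n$ on $C_1$, and $|G|\le T$ on $C_3$. Lemma III.4 gives $\|p\|_{\psi_1}\le Te^{o(n)}$.

By (7), we can choose $r<1$ with $h(r)-\lambda\log r<0$. Cauchy's estimate on $|z|=r$ and (W3) give
$$|p_w|\le Te^{n(h(r)-\lambda\log r)+o(n)}\qquad(w\le k).\tag{10}$$
Summing over $1\le w\le k$ yields $T<T$ for large $n$, a contradiction. Therefore $k_q(n)/n\to\theta_q$.

## IV. Construction of the Weights

In this section we prove Proposition III.2 and parts 1–4 of Theorem III.1. Property (W3) will come from the following lemma.

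**Lemma IV.1.** *Let $h$ be continuous on $|z|\le1$, subharmonic inside, and zero on the circle. Suppose $h(\bar z)=h(z)$ and $h$ is harmonic where $\operatorname{Re}z>0$. Then $h(z)\le h(|z|)\le0$.*

*Proof.* The function $h$ is the Green potential of a conjugation-invariant measure on $\{\operatorname{Re}t\le0\}$. The kernel is $\frac12\log\frac X{X+c}$, where $X=|z-t|^2$ and $c=(1-|z|^2)(1-|t|^2)$. It is negative, increasing and concave in $X$. For $\operatorname{Re}t\le0$, the mean of $|z-t|^2$ and $|z-\bar t|^2$ is at most $\big||z|-t\big|^2$. ∎

### A. The Program Without Shadows

Let $\Omega$ be the complement of $D_1\cup D_2$. Let $H$ be the even weight that equals $\log|y|$ on $D_1$ and is harmonic on $\Omega$.

The function $H-\log|y|$ vanishes on $C_1$. On $C_2$ it equals $\log|y^*/y|$, which is positive except at $\infty$. So it is positive on $\Omega$, and $H$ is subharmonic.

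**Lemma IV.2.** *As a function of $z$, $H-\log|x|$ has left derivative $\delta_q$ at $z=1$.*

*Proof.* For $j\ge0$, put $\ell_j=U_{j+1}y+U_jy^*$, and let $\ell_{-1}=y$. Since $qy^*=x-y$,
$$q\ell_j^*=U_{j+1}x+U_{j-1}y,\qquad q\ell_{j-1}=U_{j-1}x+U_{j+1}y.$$
So the zero of $\ell_j^*$ lies inside $D_1$, and $|\ell_j^*|=|\ell_{j-1}|$ on $C_1$. The even weights
$$H_J=\sum_{j<J}(-1)^j\log|\ell_j\ell_j^*|+\frac{(-1)^J}2\log\left|\frac{U_J\ell_J\ell_J^*}{U_{J+1}}\right|$$
are harmonic near $\overline\Omega$. On $C_1$ the sum telescopes:
$$H_J=\log|y|+\frac{(-1)^J}2\log|\rho_J|,\qquad\rho_J=\frac{U_J\ell_J}{U_{J+1}\ell_{J-1}}.$$

The identity $U_J^2-U_{J+1}U_{J-1}=1$ gives $|\rho_J-1|\le1/U_{J+1}$ on $\overline\Pi$. Hence $H_J\to H$ uniformly on $\overline\Omega$. Reflecting $H_J-\log|y|-\frac{(-1)^J}2\log|\rho_J|$ across $C_1$ shows that the derivatives at $s=1$ converge as well.

At $s=1$,
$$\frac d{ds}\log|\ell_j\ell_j^*|=-\frac{(U_{j+1}-U_j)^2}{2U_jU_{j+1}}=-\frac{q-2}2-\frac1{2U_jU_{j+1}}.$$
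Also $x'/x=-(q-1)/2$ and $dz/ds=q/2$ there. Combining these gives (6). ∎

*Proof of Theorem III.1, part 4.* Repeat Section III-B with $G=0$. Now $p$ is odd, so the maximum principle gives $|p|\le2Te^{nH}$ directly. Since $C_2\subset\{\operatorname{Re}z\le0\}$, Lemma IV.1 applies to $H-\log|x|$. Then (10) holds with this function in place of $h$, and gives a contradiction for every $\lambda<\delta_q$. ∎

### B. The Case $q\ge3$

Put $L=\log\max(1,|s|)$ and $H_0=\frac12\log|xx^*/q|$. On $C_1$ we have $|x^*/(qx)|=|1+(q^2-1)z|/q^2$. The maximum principle therefore gives

$$0\le H-H_0\le-\tfrac12\log(1-2q^{-2})\quad\text{on }\Omega.\tag{11}$$

On the axis,

$$e^{2H_0(it)}=\frac{(q+1)^2+(q-1)^2t^2}{4q}.\tag{12}$$

Let $\Delta=\{\operatorname{Re}z>0\}$. This is the open disc with diameter $[-1,c]$, where $c=\frac{q+1}{q-1}$.

**Claim IV.3.** *$H>L$ on the lens $\Delta\cap(-\Delta)$, which contains the segment $[-i,i]$.*

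*Proof.* On the right boundary arc of the lens, $|s|\ge1$, and $|x|^2$, $|x^*|^2$, $|s|^2$ are affine in $\operatorname{Re}s$. So $|xx^*|/q-|s|^2$ is concave in $\operatorname{Re}s$. It vanishes at $s=1$, and at $s=\pm i\sqrt c$ it equals $\frac{q+1}2-c\ge0$.

Thus $H_0-L$ is nonnegative on the boundary. It is superharmonic in the lens and positive at $0$, hence positive throughout. Now use (11). ∎

**The variational problem.** View $\Pi$ as a hemisphere. Minimize
$$\int_\Pi|\nabla u_0|^2+|\nabla v_0|^2$$
over Sobolev functions with $u_0=0$ on $D_1$, $v_0=0$ on $D_3\cap\Pi$, and $H+u_0\ge L+v_0$ on the axis.

The constraint set is nonempty, closed and convex, and the energy is coercive. So there is a unique minimizer, and it is invariant under conjugation. Replacing $(u_0,v_0)$ by $(\max(u_0,0),\min(v_0,0))$ preserves the constraints without raising the energy. Hence $u_0\ge0\ge v_0$.

Put
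$$u=H+u_0,\qquad v=L+v_0,\qquad g=u-v.$$
In $\Pi$, $u$ is harmonic off $C_1$ and $v$ is harmonic off $C_3$.

**Behaviour on the axis.** Write $\partial$ for the inward normal derivative. By Claim IV.3, the constraint is inactive near $[-i,i]$, so $u$ and $v$ extend there by even reflection.

On the rest of the axis, varying $u_0$ and $v_0$ equally gives $\partial(u+v)=0$. Varying them oppositely shows that $g$ locally solves the Signorini problem. Thus $u$ and $v$ are $C^1$ up to this part of the axis, and $(dg/ds)^2$ is real on it. Here $d/ds$ is the complex derivative, read in the coordinate $1/s$ near $\infty$.

By Schwarz reflection, $(dg/ds)^2$ extends holomorphically. It is not identically zero: otherwise $g$ would be constant on the connected set $\Pi\setminus(D_1\cup D_3)$, whereas $g(1)=0<g(i)$. So the set $\Sigma$ of axis points with $g=\partial g=0$ is finite.

**The weights.** On $\overline\Pi$ set
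$$\psi_1=u,\qquad\psi_2=\max(u,v),\qquad\psi_3=v,$$
and extend by $\psi_2=\psi_1^*$ and $\psi_3=\psi_3^*$. These weights are Lipschitz, satisfy (W1), and agree on $\Sigma$. There are two kinds of axis point outside $\Sigma$.

- If $g>0$, then $\partial u=\partial v=0$ nearby. So $\psi_1=\psi_2>\psi_3$, with $\psi_1$ harmonic and $\psi_3$ harmonic off $C_3$.
- If $g=0$ and $\partial g<0$, then $g=0$ on the nearby axis and $g<0$ just to its right. So $\psi_1$ equals $u$ on the right and $v^*$ on the left. It is $C^1$ because $\partial u=-\partial v$, hence harmonic. The same holds for $\psi_2$, and $\psi_3=\max(\psi_1,\psi_2)$.

This proves (W2).

Since $u\ge H\ge\log|y|$, the weight $u$ is subharmonic across $C_1$. Hopf's lemma for $H-\log|y|$ gives (W4).

On the contact set $\{g=0\}$ of the axis, $v=u\ge H_0>0$. Elsewhere outside $D_3$ the function $\psi_3$ is harmonic, and it tends to $+\infty$ at $\infty$. The minimum principle gives $\psi_3\ge0$, so $\psi_3$ is subharmonic across $C_3$. The finite set $\Sigma$ is removable. Hence all three weights are subharmonic.

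By Claim IV.3, $u>v$ on the right half of the lens. So $\psi_1$ is harmonic on $\Delta\setminus D_1$. Outside $D_3$, $\psi_3$ is harmonic off the axis. Lemma IV.1, applied to $h$ and to $\psi_3(1/z)+\log|z|$, gives (W3). This proves Proposition III.2 for $q\ge3$.

*Proof of Theorem III.1, parts 1 and 2, for $q\ge3$.* If $q\ge6$, then $(q-1)^2>4q$. By (11) and (12), $H>L$ on the whole axis. The minimizer is then $u_0=v_0=0$, and $\theta_q=\delta_q$ by Lemma IV.2.

For $q=3,4,5$, the same formulas bound $e^{2(H-L)}$ at $\infty$ by $3/7$, $9/14$ and $20/23$, respectively. So the zero pair violates the constraint. If $u_0\equiv0$, then $\partial v_0=0$ on the axis, which forces $v_0\equiv0$. Hence $u_0>0$ on $\Pi\setminus D_1$, and Hopf's lemma at $s=1$ gives $\theta_q<\delta_q$. ∎

### C. The Case $q=2$

Here a threefold symmetry locates the free boundary. Put $s=\sqrt3\tan t$, and represent a weight by the $\pi$-periodic function
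$$\hat\psi(t)=\psi(s)+\log\left|\tfrac2{\sqrt3}\cos t\right|.$$
Multiplication by $\frac2{\sqrt3}\cos t$ sends
$$(1,s)\mapsto\left(\tfrac2{\sqrt3}\cos t,\ 2\sin t\right),\qquad(y,-x)\mapsto\left(\tfrac2{\sqrt3}\cos(t-\tfrac\pi3),\ 2\sin(t-\tfrac\pi3)\right).$$

Let $B=\{|\operatorname{Re}t|\le\frac\pi6,\ \sqrt3|\tan t|\le1\}$. Then $D_3$, $D_1$, $D_2$ correspond to $B$, $B+\frac\pi3$, $B-\frac\pi3$. The set $B$ meets the lines $\operatorname{Re}t=\pm\frac\pi6$ only at $\pm\frac\pi6$.

Let $W_*$ be the $\frac{2\pi}3$-periodic function equal to $\log|\frac2{\sqrt3}\cos t|$ on $|\operatorname{Re}t|\le\frac\pi3$. It is subharmonic.

Let $W$ be the continuous $\frac{2\pi}3$-periodic function that equals $W_*$ on $B$, is harmonic outside the translates of $B$, and has $W-|\operatorname{Im}t|$ bounded. This is an ordinary Dirichlet problem in the coordinate $e^{3it}$. Its solution is even and invariant under conjugation.

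Outside the translates of $B$, the function $W-W_*$ is bounded, superharmonic, not identically zero, and zero on the boundary. It is therefore positive, and $W$ is subharmonic.

The following estimates are proved in Appendix C.

**Lemma IV.4.** *(a) $W(t+\frac\pi3)>W(t)$ on $\partial B\setminus\{\pm\frac\pi6\}$.*

*(b) As a function of $z=1/(\sqrt3\tan t)$, $W-\log|2\sin t|$ has left derivative in $(0.300,0.303)$ at $z=1$.*

By symmetry, $W(t+\frac\pi3)=W(t)$ on the lines $\operatorname{Re}t=\pm\frac\pi6$. So (a) and the minimum principle give

$$W(t\pm\tfrac\pi3)>W(t)\qquad\text{for }|\operatorname{Re}t|<\tfrac\pi6.\tag{13}$$

Define $\hat\psi_3=W$ on $|\operatorname{Re}t|\le\frac\pi2$, and extend it with period $\pi$. Put
$$\hat\psi_1(t)=\hat\psi_3(t-\tfrac\pi3),\qquad\hat\psi_2(t)=\hat\psi_3(t+\tfrac\pi3).$$
These weights satisfy (W1). They are Lipschitz, also at $s=\pm i\sqrt3$, where $W-|\operatorname{Im}t|$ is harmonic in $e^{\pm3it}$.

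By (13), on the open strip of width $\frac\pi3$ around $D_i$, the weight $\psi_i$ is strictly smaller than the other two, which coincide. On a line between two strips, the third weight is thus the maximum of the two weights belonging to those strips. This gives subharmonicity, (W5), and (W2) with $\Sigma=\{\pm i\sqrt3\}$.

Outside $D_3$, $\psi_3$ is harmonic except on $\{s\text{ on the axis}:|s|\ge\sqrt3\}$. By the threefold symmetry, $h(z)=\psi_3(1/z)+\log|z|$. Lemma IV.1 now gives (W3), and Hopf's lemma for $W-W_*$ gives (W4).

Finally, Lemma IV.4(b) says that $0.300<\theta_2<0.303<\delta_2$. This completes the proofs of Proposition III.2 and Theorem III.1. ∎

## V. Conclusion

We have determined the asymptotic value of the enumerator linear program for $k$-uniform states in every local dimension. The shadow inequalities change this value exactly when $q\le5$. Any further asymptotic improvement must use constraints beyond (1)–(3).

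Several questions remain. For $q=3,4,5$, we have characterized $\theta_q$ and proved $\theta_q<\delta_q$, but have not estimated the difference. Our argument gives no explicit rate of convergence. Finally, feasibility of the program does not imply that a state exists, and the true supremum of $k/n$ for large $n$ remains unknown.

## Appendix A. A Proof of Lemma III.3

Choose a coordinate $s$ in which $\infty\notin\Sigma$. Let $\nu\le1$ be a Hölder exponent of the weights. Fix a small $\varepsilon>0$, put $\eta=\varepsilon^{2/\nu}$, and set
$$\phi_i=(1-\varepsilon-\varepsilon|\Sigma|)\psi_i+\frac\varepsilon2\log(1+|s|^2)+\varepsilon\sum_{a\in\Sigma}\log\max(|s-a|,\eta).$$
These weights are admissible, and $\phi_i-\psi_i=O(\varepsilon\log(1/\varepsilon))$. We measure triples in the $L^2$ norm $|\cdot|$ with weights $e^{-2n\phi_i}$.

Cover the sphere by finitely many coordinate discs $|s-a|<\eta_a$ of two kinds:

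- $a\in\Sigma$ and $\eta_a=\eta$;
- $\phi_l=\max(\phi_i,\phi_j)$ on the disc of radius $3\eta_a$, for some labelling.

Let $\sigma$ be a triple of $(0,1)$-forms with sum zero, supported in one of these discs. We claim that $\bar\partial E=\sigma$ has a solution with sum zero on $|s-a|<3\eta_a$ such that
$$|E|\le Ce^{\varepsilon n}|\sigma|,$$
and whose norm on the ring $2\eta_a<|s-a|<3\eta_a$ is at most $Ce^{-\gamma'n}|\sigma|$. Here $C$ and $\gamma'>0$ do not depend on $n$.

For the first kind, all three $\phi_i$ equal a common constant plus $\varepsilon\log\max(|s-a|,\eta)+O(\varepsilon^2)$ on the larger disc. The Cauchy transform of $\sigma$ works, with $\gamma'=\varepsilon\log2-O(\varepsilon^2)$.

For the second kind, choose $0<c\le\varepsilon/\eta_a^2$ such that $\phi_i-c|s-a|^2$ and $\phi_j-c|s-a|^2$ are subharmonic on the larger disc. Apply Hörmander's estimate with $2n$ times these functions to obtain $E_i$ and $E_j$. Put $E_l=-E_i-E_j$. Since $\phi_l\ge\phi_i,\phi_j$, the claim holds with $\gamma'=3c\eta_a^2$.

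Now split an arbitrary $\sigma$ with sum zero by a partition of unity. Solve locally, cut off each solution within its ring, and add. For large $n$, this gives $E$ with sum zero such that
$$|E|\le Ce^{\varepsilon n}|\sigma|,\qquad|\bar\partial E-\sigma|\le\tfrac12|\sigma|.$$
Iterating on the error gives an exact solution with $|E|\le2Ce^{\varepsilon n}|\sigma|$.

Take $\sigma=\bar\partial f$ and $P=f-E$. Then the $P_i$ are holomorphic and have sum zero. The Cauchy–Pompeiu formula on discs of radius $1/n$ converts the $L^2$ bound on $E$, together with the uniform bound on $\bar\partial E$, into a uniform bound on $E$. The cost is $e^{o(n)}$, because the weights are continuous. Letting $\varepsilon\to0$ finishes the proof. ∎

## Appendix B. A Proof of Lemma III.4

The maximum principle gives $|P_1|\le\max(|x|,|y|)^n$, the reflected bound for $P_2$, and $|P_3|\le\max(1,|s|)^n$. Fix $\varepsilon>0$. By (W1), $|P_i|e^{-n\psi_i}\le e^{\varepsilon n}$ on an open neighbourhood $O_i$ of $D_i$.

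Since $1\in D_1\cap D_3$ and $\psi_2=\max(\psi_1,\psi_3)$ near $1$, all three quantities are at most $2e^{\varepsilon n}$ near $s=1$. In the coordinate $t=1/(s-1)$, this holds for $|t|\ge t_1$, say.

On $|t|\le t_1$ put
$$\varphi=\varepsilon_1\Big(|t|^2+\sum_{a\in\Sigma}\log\max(|t-a|,\varepsilon_1^2)\Big),\qquad N_i=|P_i|e^{n(\varphi-\psi_i)},$$
with $\varepsilon_1$ so small that $|\varphi|\le\varepsilon$. Let $N$ be the maximum of all $N_i$ on this disc. It suffices to show that $N\le e^{3\varepsilon n}$ for large $n$.

Otherwise, along a subsequence, $N>e^{3\varepsilon n}$ is attained at points $t_n\to t_0$, and $|t_0|<t_1$.

Suppose $t_0\in\Sigma$. On $|t-t_0|\le2\varepsilon_1^2$, each $\varphi-\psi_i$ equals a common constant plus $\varepsilon_1\log\max(|t-t_0|,\varepsilon_1^2)+O(\varepsilon_1^2)$. The maximum principle for $P_i$ gives
$$N\le2^{-\varepsilon_1n}e^{O(\varepsilon_1^2n)}N,$$
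which is impossible for small $\varepsilon_1$.

Suppose $t_0\notin\Sigma$, and take the labelling in (W2). Then $N_l\le N_i+N_j$ near $t_0$, so we may assume $N_i(t_n)\ge N/2$. This forces $t_n\notin O_i$, and hence $\psi_i$ is harmonic near $t_0$. So $\log N_i-n\varepsilon_1|t-t_n|^2$ is subharmonic on a disc of fixed radius $\eta$ about $t_n$. It follows that $N/2\le e^{-n\varepsilon_1\eta^2}N$, again impossible for large $n$. ∎

## Appendix C. A Proof of Lemma IV.4

On $B$ put
$$\omega=3\tan^2t,\qquad N(\omega)=(1+\omega/3)^{3/2}-1+\omega,\qquad R=\frac{3\omega}{2N}.$$
Then $\cos3t=(1-\omega)\cos^3t$ and $1-\cos3t=N\cos^3t$. Define
$$K=\frac32\cdot\frac{\cos3t}{1-\cos3t},\qquad W_{a,b}=\frac13\log|1-\cos3t|+\frac13\operatorname{Re}(aK+bK^2).$$
On $B$ we have $K=(\omega^{-1}-1)R$.

Outside the translates of $B$, the difference $W_{a,b}-W$ is bounded and harmonic. On $\partial B$, where $\omega=e^{i\beta}$,

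$$3(W_{a,b}-W)=\log\left|\frac{N(\omega)}{N(1)}\right|+\operatorname{Re}(aK+bK^2)=-\sum_{j\ge1}c_j(1-\cos j\beta).\tag{14}$$

Here $c_j$ is the $j$th cosine coefficient of $\operatorname{Re}(-\log R+aK+bK^2)$.

The binomial series gives $1/R=1+\omega/36-\omega^2/648+\cdots$, with alternating signs after the constant term. Inverting,
$$R=1-\frac\omega{36}+\frac{\omega^2}{432}-\frac{7\omega^3}{23328}+4.9416\cdot10^{-5}\omega^4-9.427\cdot10^{-6}\omega^5+1.984\cdot10^{-6}\omega^6-\cdots.$$

The Laurent coefficients $e_j$ of each of $-\log R$, $K$ and $K^2$ alternate in sign. Since $R(-3)=9/8$, the sums $\sum_j3^j|e_j|$ are $\log\frac98$, $\frac32$ and $\frac94$. Subtracting the terms with $j\le4$ leaves less than $0.0073$, $0.011$ and $0.033$, respectively. As $j^2\le\frac{25}{243}3^j$ for $j\ge5$, we obtain the last column of Table II.

**Table II. Cosine coefficients, rounded to six decimals**

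| | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $\sum_{j\ge5}j^2\lvert e_j\rvert$ |
|---|---|---|---|---|---|
| $-\log R$ | 0.027778 | −0.001929 | 0.000243 | −0.000040 | < 0.00076 |
| $K$ | 1.030093 | −0.002615 | 0.000349 | −0.000059 | < 0.0012 |
| $K^2$ | −2.122642 | 1.006980 | −0.000993 | 0.000172 | < 0.0034 |

We use $0\le1-\cos j\beta\le j^2(1-\cos\beta)$ in (14) for three choices of $(a,b)$. In each of them, $\sum_{j\ge5}j^2|c_j|<0.0008$.

- For $(0,0)$, we have $c_1>\sum_{j\ge2}j^2|c_j|$. Hence $W_{0,0}\le W$.
- For $(-0.0216,\,0.0019)$, we have $c_1>0.00149$, $c_2>0$, $c_3>0$ and $|c_4|<0.00004$. Thus $c_1>16|c_4|+0.0008$, and $W_{a,b}\le W$.
- For $(-0.0261,\,0.0018)$, we have $c_1<-0.00292$, $c_2<0$, $c_4<0$ and $|c_3|<0.000233$. Thus $-c_1>9|c_3|+0.0008$, and $W_{a,b}\ge W$.

By the maximum principle, these inequalities hold everywhere outside the translates of $B$. They are equalities at $t=\pi/6$.

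*Proof of (a).* On $\partial B$, the first choice gives
$$3\big(W(t+\tfrac\pi3)-W(t)\big)\ge\log\big|(1+\omega/3)^{3/2}+1-\omega\big|-\log N(1).$$
The expression inside the modulus equals $N(1)$ at $\omega=1$. Its expansion is $2-\omega/2+\sum_{j\ge2}n_j\omega^j$, with $|n_j|\le\frac383^{-j}$. Since $\sum_{j\ge2}j^2|n_j|\le\frac7{16}$, its real part is at least $N(1)+\frac1{16}(1-\cos\beta)$. This proves (a).

*Proof of (b).* At $t=\pi/6$ we have $dz/dt=-4/\sqrt3$ and
$$\frac d{dt}\big(W_{a,b}-\log|2\sin t|\big)=1-\sqrt3-\frac{3a}2.$$
The derivative with respect to $z$ is therefore
$$\frac{3-\sqrt3}4+\frac{3\sqrt3}8a.$$
At $a=0$ this is Rains' constant [7]. The second and third choices give $0.30003<\theta_2<0.30296$. ∎
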